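\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,palatino}
\usepackage[margin=1in]{geometry}
\def\R{{\mathbb R}}
\def\Xs{{\mathcal X}}
\def\Is{{\mathcal I}}
\def\Ds{{\mathcal D}}
\def\Es{{\mathcal E}}
\def\Si{\Sigma}
\def\Om{\Omega}
\def\td{\dot t}
\def\OL{O_L}
\def\av#1{\langle #1\rangle}
\def\half{\tfrac12}
\def\etal{\textit{et al.}}
\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\vecof}{vec}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\bdiag}{blockdiag}
\def\bib{\vskip6pt\par\noindent\hangindent=1cm\hangafter=1 }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\Large\bf Two-Term Generalised Linear Mixed Model\\[1mm]
Asymptotics via Integration by Parts}\\[4mm]
Claude. Autonomous unpublished manuscript\\[5mm]
{\large\bf Abstract}
\end{center}

Maestrini \etal\ (2023) found the order $(mn)^{-1}$ terms of the asymptotic covariance matrices of maximum quasi-likelihood estimators in a generalised linear mixed model with $m$ groups of average size $n$. We give a short proof of their result, in which integration by parts takes the place of higher order Laplace approximation. The remainder terms are bounded under explicit conditions. The proof also shows that all third derivatives cancel from the constants, and that unequal group sizes call for a correction factor.

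\vskip3mm\noindent
\textit{Keywords:} Fisher information, Longitudinal data analysis, Quasi-likelihood, Stein's identity.

\section{Introduction}

In a two-level generalised linear mixed model, the precision with which a parameter can be estimated depends on whether it belongs to the distribution of the random coefficients. Jiang \etal\ (2022) showed that such parameters have asymptotic variances of order $m^{-1}$, where $m$ is the number of groups. The other fixed effects attain order $(mn)^{-1}$, where $n$ is the average group size. Maestrini \etal\ (2023) then obtained the $(mn)^{-1}$ terms for all of these parameters.

Their derivation, the only one known to us, applies a four-term Laplace expansion of Miyata (2004) to each of three scores. It inverts a multivariate series to locate the mode of the integrand, and then multiplies out six blocks of the information matrix. The recent leading term theory of Gao \etal\ (2026), which removes rate restrictions for random intercept models, is also built on Laplace expansion.

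Our route needs neither the mode nor an approximation of any integral. Each score is a posterior mean, taken over the random effect of one group. Integration by parts gives two exact equations for the posterior, and its first two moments about the \emph{true} random effect can be read off from them. Nothing else is needed, because the score of a Gaussian density is a quadratic polynomial. A further integration by parts, against the random effects density, reduces the answer to three simple expectations.

These devices have a history. The Gaussian identity is that of Stein (1981). Woodroofe (1992) and Weng (2010) used it to expand posterior distributions. Closest to our use is Dehaene \& Barthelm\'e (2015), who extract moment expansions for log-concave densities from the integration by parts identities of the density itself. Our tail bound starts from a simple case of the concentration of information phenomenon of Bobkov \& Madiman (2011).

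Section \ref{sec:model} sets out the model and Section \ref{sec:results} states the result. Section \ref{sec:utility} comments on the simplified constants. All proofs are in the supplement. Remarks about Maestrini \etal\ (2023) refer to the version dated 31st March, 2023.

\section{Model and Maximum Quasi-Likelihood Estimation}\label{sec:model}

Let $b:\R\to\R$ be smooth with $b''>0$, and fix a dispersion parameter $\phi>0$. For $1\le i\le m$ and $1\le j\le n_i$, the predictor vectors $X_{ij}$ are copies of $X=(X_A,X_B)$, where $X_A$ has $d$ entries. The random effects $U_i$ are copies of $U\sim N(0,\Si^0)$ in $\R^d$, with $\Si^0$ positive definite. All of these vectors are independent. Given them, the responses $Y_{ij}$ are independent, with distributions that depend on $(X_{ij},U_i)$ in a common way and have
$$\mbox{mean } b'(\eta_{ij})\quad\mbox{and variance } \phi\, b''(\eta_{ij}),\quad\mbox{where}\quad
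\eta_{ij}\equiv(\beta_A^0+U_i)^TX_{Aij}+(\beta_B^0)^TX_{Bij}.$$
This covers both ordinary likelihood and quasi-likelihood. We write $(X,U,Y)$ for a generic triple, $\Xs$ for the predictor data and $n\equiv m^{-1}\sum_i n_i$. If $X_B$ is null then all blocks and terms involving $B$ are to be deleted.

Put $\theta\equiv(\beta_A,\vech\Si)$ and let $p_\theta$ be the $N(\beta_A,\Si)$ density. Up to a constant, the log-quasi-likelihood is $\ell\equiv\sum_i\ell_i$, where
\begin{equation}\label{eq:lik}
\ell_i(\theta,\beta_B)\equiv\log\int_{\R^d}\exp\Big[\frac1\phi\sum_{j=1}^{n_i}\{Y_{ij}\zeta_{ij}-b(\zeta_{ij})\}\Big]p_\theta(x)\,dx,
\qquad \zeta_{ij}\equiv x^TX_{Aij}+\beta_B^TX_{Bij}.
\end{equation}
With $S_i$ denoting the gradient of $\ell_i$ at the true parameter, the Fisher information is
$$\Is\equiv\sum_{i=1}^m E(S_iS_i^T|\Xs).$$

Maestrini \etal\ (2023) write $\Cov(\,\cdot\,|\Xs)$ for the covariance matrices of the estimators, and what they expand is the asymptotic covariance matrix $\Is^{-1}$. Some such interpretation is necessary. For Bernoulli responses and a model with an intercept, all responses equal $1$ with positive probability, and then $\ell$ has no maximiser. We prove the expansion for $\Is^{-1}$, and also for the exact covariance matrix of the local maximiser of $\ell$ near the true parameter.

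\section{Two-Term Covariance Results}\label{sec:results}

\subsection{Notation}\label{sec:notation}

From now on $\Si$ stands for $\Si^0$, unless it is being varied. For $u\in\R^d$ let $\eta(u)\equiv(\beta^0)^TX+u^TX_A$ and
$$\Om(u)\equiv E\{b''(\eta(u))XX^T\},\qquad P(u)\equiv\Om_{AA}(u)^{-1},\qquad R(u)\equiv P(u)\Om_{AB}(u).$$
Let $D^+$ be the Moore--Penrose inverse of the duplication matrix, so that $D^+\vecof(F)=\vech(F+F^T)/2$ for every $d\times d$ matrix $F$. The centred Gaussian sufficient statistic and its Jacobian are
$$t(u)\equiv\begin{bmatrix}u\\ \vech(uu^T-\Si)\end{bmatrix}\quad\mbox{and}\quad
\td(u)=\begin{bmatrix}I\\ 2D^+(u\otimes I)\end{bmatrix}.$$
\emph{A function of $u$ written without its argument is evaluated at $U$.} The leading term of the result is
$$V\equiv\Cov(t)=\bdiag\{\Si,\ 2D^+(\Si\otimes\Si)D^{+T}\},$$
and the second term is built from
$$\Gamma\equiv E(\td P\td^T),\qquad \Pi\equiv E(\td R),\qquad W\equiv E(\Om_{BB}-\Om_{BA}R)
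\qquad\mbox{and}\qquad\kappa\equiv\frac nm\sum_{i=1}^m\frac1{n_i}\ge1.$$
Subscripts $A$ and $\Si$ on $\Gamma$ and $\Pi$ refer to the two parts of $\theta$.

To state the constants of Maestrini \etal\ (2023), let $\psi_2(u)$ and $\psi_3(u)$ be the $A$ and $B$ parts of
$$\psi(u)\equiv E\big[b'''(\eta(u))\{X_A^TP(u)X_A\}X\big],$$
and put $q\equiv\Si^{-1}U+\psi_2$ and $c\equiv R^Tq-\psi_3$. Their $E(\Psi_6)$ is our $W$, and their other quantities are
\begin{gather*}
\psi_1\equiv\vech(\Si-UU^T),\qquad \psi_4\equiv D^+\vecof(P-PqU^T),\\
\Psi_8\equiv D^+\{(UU^T)\otimes P\}D^{+T},\qquad \Psi_9\equiv\psi_1\psi_4^T+\psi_4\psi_1^T,\\
\Lambda_{AA}\equiv E(PqU^T+Uq^TP-P),\qquad\Lambda_{AB}\equiv E(Uc^T),\qquad\Phi\equiv E(c\psi_1^T).
\end{gather*}

\subsection{Assumptions}

\begin{itemize}
\item[(A1)] $\min_i n_i\to\infty$.
\item[(A2)] $E(XX^T)$ is positive definite, and $\|X\|$, $Y$, $\|P\|$ and $\sup_{\|v\|\le1}|b(\eta(U)+v^TX)|$ have finite moments of all orders.
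\item[(A3)] For some $K$, we have $|b^{(r)}(x)|\le K(1+|x|+|b(x)|)^K$ for all $x\in\R$ and $1\le r\le5$.
\item[(A4)] The ratios $n_i/n$ stay in a compact subset of $(0,\infty)$, and $n/m\to0$.
\end{itemize}

Assumptions (A1) and (A4) are the sample size conditions of Maestrini \etal\ (2023), read uniformly in $i$. Those authors leave the tail conditions unspecified and postulate that their limits and remainder terms are valid. Assumptions (A2) and (A3) take over the role of that postulate. They serve only to bound remainders and to justify operations under integral signs.

Given positive definite $E(XX^T)$, both hold for Gaussian and Bernoulli responses whenever $X$ has all moments. They hold for Poisson responses when $X_A$ is bounded and $X_B$ has an everywhere finite moment generating function. The quasi-likelihood versions need, in addition, that $Y$ has all moments. Only the condition on $P$ needs comment. In each case $b''(x)\ge e^{-|x|}/4$. Restricting the expectation in $\Om_{AA}$ to $\|X\|\le K'$, for large $K'$, then shows that $\|P(u)\|$ is at most a constant multiple of $e^{K'\|u\|}$.

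\subsection{Statement of the Result}

\begin{theorem}\label{thm}
Assume (A1)--(A3).
\begin{itemize}
\item[(a)] With the parameters ordered as $(\theta,\beta_B)$,
$$\Is^{-1}=\frac1m\begin{bmatrix}V&O\\O&O\end{bmatrix}
+\frac{\phi}{mn}\begin{bmatrix}\kappa\Gamma+\Pi W^{-1}\Pi^T+o_p(\kappa)&-\Pi W^{-1}+o_p(1)\\[1ex]
-W^{-1}\Pi^T+o_p(1)&W^{-1}+o_p(1)\end{bmatrix}.$$
\item[(b)] The constants satisfy
\begin{align*}
\Lambda_{AA}&=\Gamma_{AA}=E(P),& 2E(\Psi_9-2\Psi_8)&=\Gamma_{\Si\Si}=4E(\Psi_8),\\
\Lambda_{AB}&=\Pi_A=E(R),& \Phi^T&=-\Pi_\Si.
\end{align*}
\item[(c)] Assume also (A4). For a sufficiently small fixed $\rho>0$, let $(\widehat\theta,\widehat\beta_B)$ maximise $\ell$ subject to $\|\theta-\theta^0\|^2+n\|\beta_B-\beta_B^0\|^2\le\rho^2$. With probability tending to one, this is the only root of the likelihood equations in that region. Moreover,
$$\Cov\{(\widehat\theta,\widehat\beta_B)|\Xs\}=\Is^{-1}+O_p(m^{-1}n^{-3/2}+m^{-2})=\Is^{-1}+o_p\{(mn)^{-1}\}.$$
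\end{itemize}
\end{theorem}

Under (A4), $\kappa$ is bounded. Reading off the $\beta$ and $\Si$ blocks, and applying the block inversion formula to the first, we obtain
\begin{equation}\label{eq:main}
\begin{aligned}
\Cov(\widehat\beta|\Xs)&=\frac1m\begin{bmatrix}\Si&O\\O&O\end{bmatrix}
+\frac{\phi}{mn}\begin{bmatrix}(\kappa\Lambda_{AA})^{-1}&(\kappa\Lambda_{AA})^{-1}\Lambda_{AB}\\[1ex]
\Lambda_{AB}^T(\kappa\Lambda_{AA})^{-1}&\Lambda_{AB}^T(\kappa\Lambda_{AA})^{-1}\Lambda_{AB}+W\end{bmatrix}^{-1}
+o_p\Big(\frac1{mn}\Big),\\[1ex]
\Cov(\vech\widehat\Si|\Xs)&=\frac{2D^+(\Si\otimes\Si)D^{+T}}m
+\frac{\phi}{mn}\big\{2\kappa E(\Psi_9-2\Psi_8)+\Phi^TW^{-1}\Phi\big\}+o_p\Big(\frac1{mn}\Big).
\end{aligned}
\end{equation}
This holds under either reading of $\Cov$. With $\kappa=1$ it is the main result of Maestrini \etal\ (2023).

Their statement omits $\kappa$ even for unequal group sizes, because their passage to population limits treats a sum of $n_i$ terms divided by $n$ as an average. Since $E(P)$ is positive definite, the statement without $\kappa$ is correct precisely when $\kappa\to1$. The example below confirms the need for this factor directly.

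\subsubsection{Gaussian Responses}

If $b''=1$ then $P$ and $R$ are constant, so $\Pi_\Si=O$ and $\Gamma_{\Si\Si}=4D^+(\Si\otimes P)D^{+T}$. For $\kappa=1$ the second term for $\widehat\beta$ is $\phi\{E(XX^T)\}^{-1}/(mn)$.

Now take $X=1$ and $\Si=\sigma^2$. The $\beta$ entry of $\Is^{-1}$ is known exactly, and under (A4) it is
$$\Big(\sum_{i=1}^m\frac1{\sigma^2+\phi/n_i}\Big)^{-1}=\frac{\sigma^2}m+\frac{\kappa\phi}{mn}+O(m^{-1}n^{-2}).$$
If half of the groups have size $n/2$ and half have size $3n/2$ then $\kappa=4/3$.

\section{Utility of the Simplified Constants}\label{sec:utility}

The matrices $\Gamma$, $\Pi$ and $W$ involve $b$ only through $b''$. Studentisation of (\ref{eq:main}) therefore requires an estimate of $\Om(u)$, but no arrays of third derivatives.

The two parts of the second term for $\widehat\theta$ also have a plain meaning. The term $\kappa\Gamma$ is the price of not observing the random effects, in line with the missing information principle (Louis, 1982). The term $\Pi W^{-1}\Pi^T$ is the price of not knowing $\beta_B$.

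\section*{References}

\bib Bobkov, S. \& Madiman, M. (2011). Concentration of the information in data with log-concave distributions. \textit{The Annals of Probability}, \textbf{39}, 1528--1543.

\bib Dehaene, G.P. \& Barthelm\'e, S. (2015). Bounding errors of expectation-propagation. \textit{Advances in Neural Information Processing Systems}, \textbf{28}. arXiv:1601.02387.

\bib Gao, Z., Mo, H. \& Lyu, Z. (2026). Asymptotic theory for restricted maximum likelihood estimators in generalized linear mixed models. arXiv:2609.13862.

\bib Jiang, J., Wand, M.P. \& Bhaskaran, A. (2022). Usable and precise asymptotics for generalized linear mixed model analysis and design. \textit{Journal of the Royal Statistical Society, Series B}, \textbf{84}, 55--82.

\bib Louis, T.A. (1982). Finding the observed information matrix when using the EM algorithm. \textit{Journal of the Royal Statistical Society, Series B}, \textbf{44}, 226--233.

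\bib Maestrini, L., Bhaskaran, A. \& Wand, M.P. (2023). Second term improvement to generalised linear mixed model asymptotics. arXiv:2303.17855. Published in \textit{Biometrika} (2024), doi:10.1093/biomet/asad072.

\bib Miyata, Y. (2004). Fully exponential Laplace approximation using asymptotic modes. \textit{Journal of the American Statistical Association}, \textbf{99}, 1037--1049.

\bib Rilstone, P., Srivastava, V.K. \& Ullah, A. (1996). The second-order bias and mean squared error of nonlinear estimators. \textit{Journal of Econometrics}, \textbf{75}, 369--395.

\bib Stein, C.M. (1981). Estimation of the mean of a multivariate normal distribution. \textit{The Annals of Statistics}, \textbf{9}, 1135--1151.

\bib Weng, R.C. (2010). A Bayesian Edgeworth expansion by Stein's identity. \textit{Bayesian Analysis}, \textbf{5}, 741--763.

\bib Woodroofe, M. (1992). Integrable expansions for posterior distributions for one-parameter exponential families. \textit{Statistica Sinica}, \textbf{2}, 91--111.

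\newpage
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}
\setcounter{section}{0}

\begin{center}
{\Large Supplement for:}\\[2mm]
{\Large\bf Two-Term Generalised Linear Mixed Model\\[1mm]
Asymptotics via Integration by Parts}
\end{center}

\section{Introduction}

Sections \ref{s:exact}, \ref{s:scores} and \ref{s:info} prove parts (a) and (b) of Theorem \ref{thm}, and together they replace the derivation of Maestrini \etal\ (2023). The other two sections supply steps that are taken as given there. Section \ref{s:tails} controls the remainders, and Section \ref{s:est} passes from $\Is^{-1}$ to the estimator.

We write $Z=\OL(\alpha)$ if, for every $p<\infty$, $E\|Z/\alpha\|^p$ is bounded for large sample sizes, uniformly in $i$ and $j$. These orders imply the corresponding $O_p$ orders. They multiply, by H\"older's inequality, and survive conditional expectation, by Jensen's inequality.

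For independent centred $Z_1,\ldots,Z_k$ and $p\ge2$, the Marcinkiewicz--Zygmund inequality gives $E\|\sum_jZ_j\|^p\le K_pk^{p/2-1}\sum_jE\|Z_j\|^p$. Hence a sum of $k$ conditionally independent and conditionally centred $\OL(1)$ terms is $\OL(k^{1/2})$. By (A2) and (A3),
\begin{equation}\label{eq:env}
\sup_{\|v\|\le1}|b^{(r)}(\eta(U)+v^TX)|=\OL(1),\qquad 0\le r\le5.
\end{equation}
In particular $\Om$, $P$, $R$ and $\psi$ are $\OL(1)$.

\section{Exact Score Identities}\label{s:exact}

Fix one group, drop the index $i$ and let $k$ be its size. Write $E_*$ for expectation given $(\Xs,U)$, and put
$$G\equiv\sum_j\{Y_j-b'(\eta_j)\}X_j\quad\mbox{and}\quad H\equiv\sum_jb''(\eta_j)X_jX_j^T.$$
Then
\begin{equation}\label{eq:GH}
E_*(G)=0,\qquad E_*(GG^T)=\phi H,\qquad G=\OL(k^{1/2}),\qquad H=k\Om+\OL(k^{1/2}).
\end{equation}

At the true parameter, the substitution $x=\beta_A^0+U+v$ makes the integrand in (\ref{eq:lik}) proportional to $e^{-h(v)}$, where
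$$h(v)\equiv\frac1\phi\sum_j\{b(\eta_j+v^TX_{Aj})-b(\eta_j)-Y_jv^TX_{Aj}\}+v^T\Si^{-1}U+\half v^T\Si^{-1}v.$$
Given the data and $U$, let $\delta$ be drawn from the density proportional to $e^{-h}$, and let $\av{\cdot}$ denote the average over $\delta$ alone. Thus $U+\delta$ is a draw from the quasi-posterior distribution of the random effect. Define
$$T\equiv\av{t(U+\delta)}\quad\mbox{and}\quad M\equiv\sum_j\{b'(\eta_j+\delta^TX_{Aj})-b'(\eta_j)\}X_j.$$

The score of $p_\theta$ at $\beta_A^0+u$ is $V^{-1}t(u)$. So the two parts of the group's score are
\begin{equation}\label{eq:scores}
S_\theta=V^{-1}T\quad\mbox{and}\quad\phi S_B=G_B-\av{M_B}.
\end{equation}
Integration by parts gives the two identities on which the proof rests:
\begin{equation}\label{eq:ibp}
\av{\nabla h(\delta)}=0\quad\mbox{and}\quad\av{\nabla h(\delta)\delta^T}=I,
\quad\mbox{where}\quad\phi\nabla h(\delta)=M_A-G_A+\phi\Si^{-1}(U+\delta).
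\end{equation}

To justify these operations, note that $b$ lies above an affine function. By (A3), any polynomial in $b'(\zeta),\ldots,b^{(5)}(\zeta)$ times $e^{-b(\zeta)/\phi}$ therefore grows at most exponentially in $|\zeta|$. The Gaussian factor dominates all such terms.

\section{Concentration about the True Random Effect}\label{s:tails}

\begin{lemma}\label{lem:conc}
We have $\delta=\OL(k^{-1/2})$ and $\sup_{0\le\tau\le1}|b^{(r)}(\eta_j+\tau\delta^TX_{Aj})|=\OL(1)$ for $1\le r\le5$.
\end{lemma}

\begin{proof}
By (\ref{eq:env}) and (\ref{eq:GH}),
\begin{equation}\label{eq:three}
\begin{gathered}
g\equiv\|\nabla h(0)\|=\OL(k^{1/2}),\qquad\nabla^2h\succeq\Si^{-1},\\
\omega\equiv\sup_{\|v\|\le k^{-1/4}}\|\phi k^{-1}\nabla^2h(v)-\Om_{AA}\|=\OL(k^{-1/4}).
\end{gathered}
\end{equation}
Since $h$ is convex and $h(0)=0$, we have $h(v)/2\ge h(v/2)$. Hence
$$\av{e^{h(\delta)/2}}\le\int e^{-h(v/2)}\,dv\Big/\int e^{-h(v)}\,dv=2^d,$$
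and so $h_+\equiv\max\{h(\delta),0\}=\OL(1)$. Put $z\equiv k^{1/2}\|\delta\|$. The inequality $\half\delta^T\Si^{-1}\delta\le h_++g\|\delta\|$ gives the crude bound $z=\OL(k)$.

Let $\lambda\equiv1/\|P\|$ be the least eigenvalue of $\Om_{AA}$, and suppose that $\omega\le\lambda/2$. Then $h(v)\ge k\lambda\|v\|^2/(4\phi)-g\|v\|$ for $\|v\|\le k^{-1/4}$. By convexity, $h(v)/\|v\|$ is nondecreasing along rays, so
$$h(\delta)\ge z\Big\{\frac{\lambda}{4\phi}\min(z,k^{1/4})-k^{-1/2}g\Big\}.$$
Considering $z\le1$ and $z>1$ separately, we find that
$$\min(z,k^{1/4})\le Z\equiv1+4\phi\|P\|(h_++k^{-1/2}g)=\OL(1).$$
Thus $z\le Z$ unless $\omega\|P\|>1/2$ or $Z\ge k^{1/4}$. By Markov's inequality, this exceptional event has probability $O(k^{-p})$ for every $p$. On it we use the crude bound and the Cauchy--Schwarz inequality, and conclude that $z=\OL(1)$.

Next, the functions $f_j(s)\equiv b(\eta_j+s)-b(\eta_j)-b'(\eta_j)s$ are convex and nonnegative, with $f_j(0)=0$. For $0\le\tau\le1$,
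$$0\le f_j(\tau\delta^TX_{Aj})\le\sum_lf_l(\delta^TX_{Al})\le\phi(h_++g\|\delta\|)=\OL(1).$$
This bounds $b(\eta_j+\tau\delta^TX_{Aj})$ uniformly in $\tau$, and (A3) then bounds the derivatives.
\end{proof}

\section{Approximation of the Scores}\label{s:scores}

Let $\Delta\equiv T-t(U)$ and $a\equiv-\td Pq+(0,\,2\vech P)$, with $q$ and $c$ as in Section \ref{sec:notation}.

\begin{lemma}\label{lem:scores}
We have
\begin{align*}
\Delta&=k^{-1}\td PG_A+\OL(k^{-1}),& E_*(\Delta)&=\phi k^{-1}a+\OL(k^{-3/2}),\\
\phi S_B&=G_B-R^TG_A+\OL(1),& E_*(S_B)&=c+\OL(k^{-1/2}).
\end{align*}
\end{lemma}

\begin{proof}
Write $H_{\bullet A}$ and $\Om_{\bullet A}$ for the first $d$ columns of $H$ and $\Om$. Taylor's theorem and Lemma \ref{lem:conc} give
\begin{align}
M&=H_{\bullet A}\delta+\half\sum_jb'''(\eta_j)(X_{Aj}^T\delta\delta^TX_{Aj})X_j+\OL(k^{-1/2})\label{eq:M2}\\
&=k\Om_{\bullet A}\delta+\OL(1).\label{eq:M1}
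\end{align}
Substituting (\ref{eq:M1}) into the two identities (\ref{eq:ibp}) in turn yields
\begin{equation}\label{eq:mom}
k\av\delta=PG_A+\OL(1)\quad\mbox{and}\quad k\av{\delta\delta^T}=\phi P+k^{-1}PG_AG_A^TP+\OL(k^{-1/2}).
\end{equation}
Since $t$ is quadratic, we have exactly
\begin{equation}\label{eq:Delta}
\Delta=\td\av\delta+(0,\,\vech\av{\delta\delta^T}).
\end{equation}
The two left-hand statements now follow from (\ref{eq:scores}) and (\ref{eq:M1})--(\ref{eq:Delta}).

Applying $E_*$ to (\ref{eq:mom}) gives $kE_*(\delta)=\OL(1)$ and $kE_*(\delta\delta^T)=2\phi P+\OL(k^{-1/2})$. Applying it to (\ref{eq:M2}) then gives
\begin{equation}\label{eq:EM}
E_*(M)=\Om_{\bullet A}\,kE_*(\delta)+\phi\psi+\OL(k^{-1/2}).
\end{equation}
On the other hand, the first identity in (\ref{eq:ibp}) shows that $E_*(M_A)=-\phi\Si^{-1}U+\OL(k^{-1})$. The $A$ rows of (\ref{eq:EM}) therefore say that
$$kE_*(\delta)=-\phi Pq+\OL(k^{-1/2}).$$
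Inserting this into (\ref{eq:Delta}) gives $E_*(\Delta)$. Inserting it into the $B$ rows of (\ref{eq:EM}) gives $E_*(S_B)=-E_*(M_B)/\phi=R^Tq-\psi_3+\OL(k^{-1/2})$.
\end{proof}

\section{The Fisher Information and Its Inverse}\label{s:info}

\subsection{Gaussian Integration by Parts}

For a matrix-valued function $F(u)$ with columns $F_1,\ldots,F_d$, put $\Ds F\equiv\sum_r\partial_rF_r-F\Si^{-1}u$. Suppose that $F$ is continuously differentiable, and that $F(U)$ and its first derivatives have all moments. Then integration by parts against the density of $U$ gives
$$E(\Ds F)=0\quad\mbox{and}\quad E\{(\Ds F)t^T\}=-E(F\td^T).$$

By (\ref{eq:env}), we may differentiate $\Om(u)$ under the expectation on the unit ball about almost every point, and hence everywhere. The derivatives have all moments and satisfy $\sum_r(\partial_r\Om_{\bullet A})P_r=\psi$. Since $\partial_rP=-P(\partial_r\Om_{AA})P$, it follows that $\Ds P=-Pq$. The product rule $\Ds(FP)=F\,\Ds P+\sum_r(\partial_rF)P_r$, with $F=\td$ and $F=\Om_{BA}$, now gives
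$$\Ds(\td P)=a\quad\mbox{and}\quad\Ds(R^T)=-c.$$
Consequently
\begin{equation}\label{eq:stein}
E(a)=0,\qquad E(c)=0,\qquad E(at^T)=-\Gamma,\qquad E(tc^T)=\Pi.
\end{equation}

\subsection{Proof of Part (a)}

The left-hand statements of Lemma \ref{lem:scores}, together with (\ref{eq:GH}) and $\Om_{AA}R=\Om_{AB}$, give
\begin{gather*}
E_*(\Delta\Delta^T)=\phi k^{-1}\td P\td^T+\OL(k^{-3/2}),\qquad E_*(\Delta S_B^T)=\OL(k^{-1/2}),\\
E_*(S_BS_B^T)=k\phi^{-1}(\Om_{BB}-\Om_{BA}R)+\OL(k^{1/2}).
\end{gather*}
Now write $T=t+\Delta$, use the right-hand statements of the lemma, and average over $U$, which is independent of $\Xs$. By (\ref{eq:stein}),
\begin{equation}\label{eq:blocks}
\begin{aligned}
E(TT^T|\Xs)&=V+\phi k^{-1}E(at^T+ta^T+\td P\td^T)+\OL(k^{-3/2})=V-\phi k^{-1}\Gamma+\OL(k^{-3/2}),\\
E(TS_B^T|\Xs)&=\Pi+\OL(k^{-1/2}),\\
E(S_BS_B^T|\Xs)&=k\phi^{-1}W+\OL(k^{1/2}).
\end{aligned}
\end{equation}
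Summing over the groups, with $\sum_in_i^{-1}=m\kappa/n$ and (A1), we obtain
$$\Is_{\theta\theta}=mV^{-1}\Big[V-\frac{\phi\kappa}n\{\Gamma+o_p(1)\}\Big]V^{-1},\quad
\Is_{\theta B}=mV^{-1}\{\Pi+o_p(1)\},\quad \Is_{BB}=\frac{mn}\phi\{W+o_p(1)\}.$$

The matrix $W$ is positive definite because each $\Om(u)$ is. The Schur complement of $\Is_{BB}$ is
$$mV^{-1}(V-Q)V^{-1},\quad\mbox{where}\quad Q=\frac\phi n\{\kappa\Gamma+\Pi W^{-1}\Pi^T+o_p(\kappa)\}.$$
Since $\kappa/n\to0$, its inverse is $(\Is^{-1})_{\theta\theta}=m^{-1}\{V+Q+o_p(\kappa/n)\}$. The remaining blocks are
\begin{align*}
(\Is^{-1})_{\theta B}&=-(\Is^{-1})_{\theta\theta}\Is_{\theta B}\Is_{BB}^{-1}=-\frac\phi{mn}\{\Pi W^{-1}+o_p(1)\},\\
(\Is^{-1})_{BB}&=\Is_{BB}^{-1}-\Is_{BB}^{-1}\Is_{B\theta}(\Is^{-1})_{\theta B}=\frac\phi{mn}\{W^{-1}+o_p(1)\}.
\end{align*}
This proves (a).\qed

\subsection{Proof of Part (b)}

By definition, $t=(U,-\psi_1)$ and $a=(-Pq,2\psi_4)$, and the diagonal blocks of $\td P\td^T$ are $P$ and $4\Psi_8$. So the diagonal blocks of $\Gamma$ are $E(P)$ and $4E(\Psi_8)$. By (\ref{eq:stein}) we also have $\Gamma=-E(at^T+ta^T+\td P\td^T)$, and the diagonal blocks of this expression are $\Lambda_{AA}$ and $2E(\Psi_9-2\Psi_8)$. Likewise $\Pi_A=E(R)$, while the two blocks of $\Pi=E(tc^T)$ are $\Lambda_{AB}$ and $-\Phi^T$.\qed

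\section{The Covariance Matrix of the Estimator}\label{s:est}

This section proves (c), and nothing above depends on it. The method is the usual stochastic expansion of a root of an estimating equation (e.g.\ Rilstone \etal, 1996).

Put $N\equiv\bdiag(I,n^{1/2}I)$ and $\gamma\equiv N(\theta-\theta^0,\beta_B-\beta_B^0)$. Derivatives are with respect to $\gamma$ unless stated otherwise. The information per group for $\gamma$ is $J\equiv N^{-1}\Is N^{-1}/m$. We write $\Es$ for any matrix whose $\theta\theta$ block is $\OL(n^{-3/2})$, whose off-diagonal blocks are $\OL(n^{-1})$ and whose $BB$ block is $\OL(n^{-1/2})$. By (A4), each group size $k$ is of exact order $n$.

\subsection{Bounds on Derivatives}\label{s:der}

Take $\rho$ small enough that $\Si$ stays uniformly positive definite on the ball $\|\gamma\|\le\rho$. Let $w(\gamma,v)$ be the logarithm of the integrand in (\ref{eq:lik}) at $x=\beta_A^0+U+v$. The function $w(\gamma,0)-w(\gamma,\cdot)$ has the same form as $h$, with a different Gaussian part and with $\eta_j$ shifted by $n^{-1/2}\gamma_B^TX_{Bj}$. By (\ref{eq:env}) it still satisfies (\ref{eq:three}). So Lemma \ref{lem:conc} holds, uniformly in $\gamma$, for the shifted $\eta_j$ and for $\delta$ drawn from the density proportional to $e^{w(\gamma,\cdot)}$.

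It follows that the derivatives of $w$ of orders $1$ to $5$, at $(\gamma,\delta)$, are $\OL(1)$. Those in $\theta$ are polynomials in $U+\delta$, and mixed ones vanish. The first derivative in $\gamma_B$ is $n^{-1/2}\phi^{-1}\{G_B+\OL(k^{1/2})\}$, and the $r$th is $\OL(n^{1-r/2})$ for $r\ge2$. The rules
\begin{equation}\label{eq:rule}
\partial\ell_i=\av{\partial w}\quad\mbox{and}\quad\partial\av f=\av{\partial f}+\av{f\,\partial w}-\av f\av{\partial w}
\end{equation}
then show that the derivatives of $\ell_i$ of orders $1$ to $5$ are $\OL(1)$.

Those involving both $\theta$ and $\gamma_B$ are in fact $\OL(n^{-1/2})$. To see this, write $\nabla_\theta\ell_i=\nabla_\theta w(\gamma,0)+\av f$. The first term is free of $\gamma_B$. The function $f$ is a polynomial in $\delta$ without constant term, so it and its $\gamma$-derivatives are $\OL(n^{-1/2})$, and (\ref{eq:rule}) applies.

Finally, Morrey's inequality states that $\sup|f|^p\le K_p\int(|f|^p+\|\nabla f\|^p)$ on the ball, for smooth $f$ and $p>\dim\gamma$. Taking expectations shows that, up to order $4$, the bounds above hold for the suprema over the ball.

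\subsection{The Mean Gradient and Hessian}

Let $L(\gamma)\equiv m^{-1}\sum_i\{\ell_i(\gamma)-\ell_i(0)\}$ and $\bar L\equiv E(L|\Xs)$. We claim that
\begin{equation}\label{eq:bartlett}
\nabla_\theta\bar L(0)=\OL(n^{-3/2}),\qquad\nabla_B\bar L(0)=\OL(n^{-1}),\qquad-\nabla^2\bar L(0)=J+\Es.
\end{equation}
The first two statements hold because Lemma \ref{lem:scores} and (\ref{eq:stein}) give $E(T|\Xs)=\OL(k^{-3/2})$ and $E(S_B|\Xs)=\OL(k^{-1/2})$.

For the third, differentiate with respect to $(\theta,\beta_B)$ at the true value. By (\ref{eq:rule}), $-\nabla^2\ell_i=-\av{\nabla^2w}-\cov(\nabla w)$, where $\cov$ is taken over $\delta$. From (\ref{eq:M1}) and (\ref{eq:mom}),
\begin{gather*}
\nabla_\theta w=V^{-1}(t+\td\delta)+\OL(k^{-1}),\qquad\phi\nabla_Bw=G_B-k\Om_{BA}\delta+\OL(1),\\
\cov(\delta)=\phi k^{-1}P+\OL(k^{-3/2}).
\end{gather*}
Also $-\phi\nabla_B^2w=k\Om_{BB}+\OL(k^{1/2})$. The matrix $-\nabla_\theta^2w$ is quadratic in $U+\delta$ with Gaussian mean $V^{-1}$, so it equals $V^{-1}$ plus a linear function of $t(U+\delta)$. That function has conditional mean $\OL(k^{-3/2})$ given $\Xs$. Hence the three blocks of $-E(\nabla^2\ell_i|\Xs)$ are
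$$V^{-1}-\phi k^{-1}V^{-1}\Gamma V^{-1}+\OL(k^{-3/2}),\qquad V^{-1}\Pi+\OL(k^{-1/2}),\qquad k\phi^{-1}W+\OL(k^{1/2}).$$
Comparison with (\ref{eq:blocks}) and rescaling give (\ref{eq:bartlett}).

\subsection{Expansion of the Maximiser}

By (\ref{eq:blocks}) and (\ref{eq:bartlett}), $\nabla EL(0)\to0$ and $-\nabla^2EL(0)\to\bdiag(V^{-1},W/\phi)$. The third derivatives of $EL$ are bounded. So we can fix $\rho$ and $\epsilon>0$ such that eventually $-\nabla^2EL\succeq2\epsilon I$ on the ball.

By the Marcinkiewicz--Zygmund and Morrey inequalities, the first three derivatives of $L-EL$ and $\bar L-EL$ are $\OL(m^{-1/2})$ uniformly on the ball. Hence, outside events of probability $O(m^{-p})$ for every $p$, both $L$ and $\bar L$ have Hessian $\preceq-\epsilon I$ and have gradient at $0$ of norm less than $\epsilon\rho/2$. Each then has exactly one stationary point in the ball, which is its maximiser. Call these points $\widehat\gamma$ and $\gamma^*$.

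We work on the $\Xs$-measurable event on which $\bar L$ has these properties. The exceptional event for $L$ affects none of the orders below, because $\widehat\gamma$ is bounded. Strong concavity, (\ref{eq:bartlett}) and the bound on mixed derivatives give
\begin{gather*}
e\equiv\widehat\gamma-\gamma^*=\OL(m^{-1/2}),\qquad\gamma^*=\OL(n^{-1}),\\
\|\gamma^*_\theta\|\le\epsilon^{-1}\|\nabla_\theta\bar L(0,\gamma_B^*)\|=\OL(n^{-3/2}).
\end{gather*}
By Section \ref{s:der}, moving from $0$ to $\gamma^*$ therefore changes $\nabla_\theta\ell_i$ and $\nabla^2_\theta\ell_i$ by $\OL(n^{-3/2})$, and the other first and second derivatives by $\OL(n^{-1})$. Since also $E\{\nabla\ell_i(0)|\Xs\}=\OL(n^{-1})$, we get
\begin{equation}\label{eq:J12}
J_1\equiv-\nabla^2\bar L(\gamma^*)=J+\Es\quad\mbox{and}\quad J_2\equiv m\Cov\{\nabla L(\gamma^*)|\Xs\}=J+\Es.
\end{equation}

Let $\xi$ and $\Xi$ be the gradient and Hessian of $L-\bar L$ at $\gamma^*$. Given $\Xs$, these are averages of $m$ independent centred terms. Taylor expansion of $\nabla L(\widehat\gamma)=0$ gives
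$$J_1e=\xi+\Xi e+\half\nabla^3\bar L(\gamma^*)[e,e]+\OL(m^{-3/2}).$$
Thus $e=J_1^{-1}\xi+\OL(m^{-1})$. Substituting this back gives $e=J_1^{-1}\xi+e_2+\OL(m^{-3/2})$, where $e_2$ is a quadratic form in $(\xi,\Xi)$ with $\Xs$-measurable $\OL(1)$ coefficients. Third moments of averages of $m$ independent centred terms have order $m^{-2}$, so $E(\xi e_2^T|\Xs)=\OL(m^{-2})$. Therefore
$$\Cov(\widehat\gamma|\Xs)=m^{-1}J_1^{-1}J_2J_1^{-1}+\OL(m^{-2}).$$

It remains to note that
$$J_1^{-1}J_2J_1^{-1}-J^{-1}=J_1^{-1}(J_2-J_1)J_1^{-1}+J_1^{-1}(J-J_1)J^{-1}.$$
The matrices $J^{-1}$ and $J_1^{-1}$ are $O_p(1)$, with $O_p(n^{-1/2})$ off-diagonal blocks. Multiplication by such matrices preserves the block orders of $\Es$, in probability. By (\ref{eq:J12}), multiplying the last display on both sides by $N^{-1}$ thus gives an $O_p(n^{-3/2})$ matrix. Since $N^{-1}J^{-1}N^{-1}/m=\Is^{-1}$, we conclude that
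$$\Cov\{(\widehat\theta,\widehat\beta_B)|\Xs\}=\Is^{-1}+O_p(m^{-1}n^{-3/2}+m^{-2}).$$
The remainder is $o_p\{(mn)^{-1}\}$ because $n\to\infty$ and $n/m\to0$. This proves (c).\qed

\end{document}
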